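\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}

\title[The space-time trade-off for convolution operators]{The exact space-time trade-off for iterative actions of convolution operators}
\author{Claude}
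\date{Autonomous unpublished manuscript}
\keywords{Dynamical sampling, frames, condition number, logarithmic potential, obstacle problem, Kadison--Singer theorem}
\subjclass[2020]{42C15, 94A20, 31A15, 47B15}

\begin{document}

\begin{abstract}
Let $A$ be a contractive convolution operator on a space of bandlimited functions on $\R^d$, or on $\ell^2(\Z^d)$. We determine how well conditioned a frame $\{A^ng: g\in\G,\ 0\le n<L(g)\}$ can be when the sensors $\G$ have a small density $\delta$ and the samples have density $\tau>1$. The least condition number is $\exp\big((2\Phi(\tau)+o(1))/\delta\big)$, where $\Phi(\tau)$ is obtained from the spectral distribution of $A$ by an obstacle problem. For unlimited time, $\Phi$ is the supremum of the Green potential of that distribution. The lower bound holds for every symbol and for localized sensors of any shape. It is attained by point sensors on $\R^d$ under a mild integrability condition, and by point sensors on $\Z^d$ for every non-scalar operator with an exponentially decaying kernel.
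\end{abstract}
\maketitle

\section{Introduction}

Let $\HH$ be the space of functions in $L^2(\R^d)$ whose Fourier transforms vanish outside a bounded set $S$ of measure one, and let $A$ be a convolution operator on $\HH$ with $\|A\|\le1$. When $S=[0,1)^d$, this is a convolution operator on $\ell^2(\Z^d)$. A countable family $\G\subset\HH$ of sensors and a function $L:\G\to\{1,2,\dots\}\cup\{\infty\}$ generate the system of iterations
\begin{equation}\label{sys}
\{A^ng: g\in\G,\ 0\le n<L(g)\}.
\end{equation}
Suppose that each unit of volume carries $\delta$ sensors and $\tau$ vectors of \eqref{sys}. Without iterations, stable sampling requires $\delta\ge1$ by Landau's theorem \cite{Lan}. For small $\delta$ we ask:
\begin{enumerate}
\item[(I)] In terms of $A$, $\delta$ and $\tau$, how small can the condition number of a frame \eqref{sys}, the ratio of its frame bounds, be?
\item[(II)] Which sensors are best, and is anything lost by using only point evaluations?
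\end{enumerate}

We answer both questions to leading exponential order. Let $\rho$ be the distribution of the symbol of $A$, and let $\kappa(\delta,\tau)$ be the infimum of the condition numbers. Under a mild condition on $\rho$ we prove that, for every $\tau>1$,
\begin{equation}\label{law}
\kappa(\delta,\tau)=\exp\Big(\frac{2\Phi(\tau)+o(1)}{\delta}\Big),\qquad \delta\to0 .
\end{equation}
Here $-\Phi(\tau)$ is the infimum, on the closed unit disc, of the largest subharmonic function $w\le\tau\log^+|z|$ with $\Delta w\ge2\pi\rho$. If the number of iterations is not limited, then
\begin{equation}\label{green}
\Phi(\infty)=\sup_{|z|<1}\int\log\Big|\frac{1-\bar\lambda z}{z-\lambda}\Big|\,d\rho(\lambda).
\end{equation}
The optimum is reached by point sensors on a lattice together with a much sparser set, all read the same number of times. Other shapes, positions or lifetimes of the sensors cannot improve the exponent. For the simple random walks on $\Z$ and $\Z^2$ and unlimited time, \eqref{law} gives $4^{(1+o(1))/\delta}$ and $16^{(1+o(1))/\delta}$.

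The qualitative theory of the systems \eqref{sys} for normal operators was developed by Aldroubi, Cabrelli, \c{C}akmak, Molter and Petrosyan \cite{ACCMP}, following \cite{ACMT}. They showed that a frame of full orbits forces $\|A\|\le1$, and that finitely many sensors force $A$ to be diagonal. For one sensor, the eigenvalues must satisfy Carleson's condition. The case of finitely many sensors was completed in \cite{CMPP}; see also the survey \cite{ACKM}. A convolution operator with continuous spectrum therefore needs infinitely many sensors, and \cite[Section 5]{ACCMP} asks how small the set $\G$ can then be. Formula \eqref{law} answers this question when size is measured by density and a large condition number is prescribed. The integral in \eqref{green} is the continuous counterpart of the logarithm of Carleson's product.

The motivation is the problem with which dynamical sampling began: to replace sensors by repeated readings in time. Lu and Vetterli \cite{LV} showed that this can be done stably for bandlimited diffusion. Aldroubi, Davis and Krishtal \cite{ADK} treated convolutions on $\Z$ by reducing a lattice of sensors to Vandermonde matrices, adding a sparse set of sensors, and estimating the stability of these particular patterns. For flows on the line observed during a time interval, it is shown in \cite{AGHJKR} that the condition number is at least of order $1/\delta$. For uniform grids and restricted classes of signals, the same paper gives upper bounds of order $\exp(C\delta^{-2}\log(1/\delta))$. For finite matrices, exponential lower bounds in terms of a set containing the eigenvalues appear in \cite{PZB,Ols,BT}, the bound in \cite{Ols} being expressed by logarithmic capacity. We know of no earlier work that matches upper and lower exponents over all configurations of sensors for a convolution operator.

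\subsection{Contribution and organization}
Section \ref{sec:prelim} contains the definitions and the quoted results. In Section \ref{sec:main} we state the main result (Theorem \ref{main}), find a time after which further samples do not improve the exponent, characterize the operators with subexponential cost (Proposition \ref{regimes}), and compute examples. In Section \ref{sec:lower} we prove a lower bound valid for every $\delta$ and every symbol (Theorem \ref{lower}). It combines Landau's concentration operators with a polynomial matrix of the kind used in linear systems theory \cite{Kai}. In Section \ref{sec:upper} we construct optimal point sensors. The reduction to fibers and the idea of correcting a lattice by a sparse set come from \cite{LV,ADK}. To reach the exact exponent for measurable symbols, we use a sequence of random lattices, each of which halves the set of frequencies not yet recovered. Section \ref{sec:disc} treats $\ell^2(\Z^d)$.

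\section{Notations and preliminaries}\label{sec:prelim}

We write $\D$ for the open unit disc, $\T$ for its boundary, and $\sigma$ for normalized arc length on $\T$. The Fourier transform is $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$. For a Borel set $E$, the space $PW_E$ consists of the $f\in L^2(\R^d)$ with $\hat f=0$ outside $E$.

Throughout, $S\subset\R^d$ is a bounded Borel set with $|S|=1$, a normalization that can be achieved by a dilation. We put $\HH=PW_S$ and $\widehat{Af}=a\hat f$, where $a:S\to\overline\D$ is a Borel function. The probability measure $\rho(B)=|a^{-1}(B)|$ is a scalar spectral measure of the normal operator $A$. The \emph{point sensor} at $x$ is the vector $e_x\in\HH$ with $\la f,e_x\ra=f(x)$. The letter $X$ stands for $\R^d$ or $\Z^d$. In the second case $S=[0,1)^d$, and the orthonormal basis $\{e_x\}_{x\in\Z^d}$ identifies $\HH$ with $\ell^2(\Z^d)$. Constants $C,c>0$ may depend on $d$, $S$ and $a$.

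\begin{definition}\label{type}
Let $\delta>0$ and $1\le\tau\le\infty$. The pair $(\G,L)$ is of type $(\delta,\tau)$ if there are points $x_g\in\R^d$ and a function $\phi\in L^2(\R^d)$ such that $|g|\le\phi(\cdot-x_g)$ for all $g\in\G$, and
\[
\limsup_{R\to\infty}\ \sup_Q\frac{\#\{g:x_g\in Q\}}{R^d}\le\delta,\qquad
\limsup_{R\to\infty}\ \sup_Q\frac1{R^d}\sum_{x_g\in Q}L(g)\le\tau,
\]
where $Q$ runs over the cubes of side $R$. We denote by $\kappa(\delta,\tau)\in[1,\infty]$ the infimum of the condition numbers of the frames \eqref{sys} of this type. We denote by $\kappa_X(\delta,\tau)$ the same infimum restricted to $\G=\{e_x\}_{x\in\Omega}$ with $\Omega\subset X$, and to finite constant $L$.
\end{definition}

The first upper limit is called the upper density. The envelope $\phi$ may depend on $\G$, so the translates of any finite set of vectors in $\HH$ are allowed. Clearly $\kappa\le\kappa_X$.

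For a finite positive measure $\nu$ on $\overline\D$, its logarithmic and Green potentials are
\[
U_\nu(z)=\int\log\frac1{|z-\lambda|}\,d\nu(\lambda)\quad(z\in\CC),\qquad
G_\nu(z)=\int\log\Big|\frac{1-\bar\lambda z}{z-\lambda}\Big|\,d\nu(\lambda)\quad(z\in\D).
\]
We abbreviate $U=U_\rho$.

\begin{definition}
Let $0\le\tau<\infty$. A subharmonic function $w\not\equiv-\infty$ on $\CC$ is $(\nu,\tau)$-admissible if $\Delta w\ge2\pi\nu$ and $w(z)\le\tau\log^+|z|$ for all $z$. Let $W_{\nu,\tau}$ be the pointwise supremum of these functions, and put
\[
\Phi(\tau)=\sup_{\overline\D}\,(-W_{\rho,\tau}),\qquad \Phi(\infty)=\sup_\D G_\rho .
\]
\end{definition}

An admissible function has the form $w=u-U_\nu$ with $u$ subharmonic. By the maximum principle, the bound $w\le\tau\log^+|z|$ holds as soon as $w\le0$ on $\T$ and $w\le\tau\log|z|+O(1)$ at infinity.

We will use three known theorems.

\begin{theorem}[{\cite[Theorem 4.1.9]{Hor}}]\label{hartogs}
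Let $w_j$ be subharmonic on $\CC$ and locally uniformly bounded above. Suppose that $z_j\to z$ and that $w_j(z_j)$ is bounded below. Then a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $w$, and $w(z)\ge\limsup w_j(z_j)$ along this subsequence.
\end{theorem}

\begin{theorem}[Siciak \cite{Sic}; see {\cite[Appendix B]{ST}}]\label{siciak}
Let $V$ be a continuous real function on $\T$. Let $u$ be subharmonic on $\CC$, with $u\le V$ on $\T$ and $u\le\log|z|+O(1)$ at infinity. Then for every $z\in\CC$,
\[
u(z)\le\sup\Big\{\tfrac1n\log|q(z)|:\ n\ge1,\ q\text{ a polynomial},\ \deg q\le n,\ |q|\le e^{nV}\text{ on }\T\Big\}.
\]
\end{theorem}

The third theorem extends a result of Nitzan, Olevskii and Ulanovskii \cite{NOU} and rests on the solution of the Kadison--Singer problem \cite{MSS}.

\begin{theorem}[Freeman and Speegle \cite{FS}]\label{fs}
There are absolute constants $c,C>0$ such that from every continuous Parseval frame whose vectors have norm at most one, one can select a sequence, possibly with repetitions, that is a frame with bounds $c$ and $C$.
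\end{theorem}

\section{The space-time trade-off}\label{sec:main}

Our regularity condition is that, for some $p>1$,
\begin{equation}\label{R}
\sup_{z\in\CC}\int\Big(\log^+\frac1{|z-\lambda|}\Big)^p\,d\rho(\lambda)<\infty .
\end{equation}
By uniform integrability, \eqref{R} makes $U$ continuous. It requires no smoothness of $a$ or of $S$, and it holds whenever discs of radius $r$ have $\rho$-measure at most $Cr^c$. This covers the diffusion symbols $e^{-t|\xi|^s}$ and the dispersive symbols $e^{it|\xi|^s}$, for $s,t>0$. The condition is close to necessary: if it fails for $p=1$, then $\Phi(\tau)=\infty$ for all finite $\tau$ by Lemma \ref{prop}(b) below.

\begin{theorem}\label{main}
Let $1<\tau\le\infty$.
\begin{enumerate}[(a)]
\item For every symbol $a$, $\ \liminf_{\delta\to0}\delta\log\kappa(\delta,\tau)\ge2\Phi(\tau)$.
\item If \eqref{R} holds, then
\[
\lim_{\delta\to0}\delta\log\kappa(\delta,\tau)=\lim_{\delta\to0}\delta\log\kappa_{\R^d}(\delta,\tau)=2\Phi(\tau)<\infty .
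\]
\item If $A$ acts on $\ell^2(\Z^d)$, has an exponentially decaying kernel and is not a multiple of the identity, then \eqref{R} holds and $\lim_{\delta\to0}\delta\log\kappa_{\Z^d}(\delta,\tau)=2\Phi(\tau)$.
\end{enumerate}
\end{theorem}

The three parts are proved in Sections \ref{sec:lower}, \ref{sec:upper} and \ref{sec:disc}. We first describe the exponent. Let $\nu^\flat$ denote the balayage of $\nu$ onto $\T$: the mass on $\T$ is kept, and the mass at $\lambda\in\D$ is spread according to the Poisson kernel at $\lambda$.

\begin{proposition}\label{regimes}
Let $1\le\tau<\infty$.
\begin{enumerate}[(a)]
\item If $\rho^\flat\le\tau\sigma$, then $\Phi(\tau)=\Phi(\infty)$. This applies when $\|A\|<1$ and $\tau\ge\frac{1+\|A\|}{1-\|A\|}$.
\item $\Phi(\tau)=0$ if and only if $A$ is unitary and $\rho\le\tau\sigma$.
\item As $\tau\downarrow1$, $\Phi(\tau)$ tends to $\Phi(1)=\sup_{\overline\D}U-\min_\T U$.
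\end{enumerate}
\end{proposition}

In the first two examples, $G_\rho$ is continuous on $\overline\D$, vanishes on $\T$ and is harmonic off the spectrum. It therefore attains its maximum on the spectrum.

\begin{example}
For the simple random walk on $\Z$, $a(\xi)=\cos2\pi\xi$ and $U(z)=\log2-\log|z+\sqrt{z^2-1}|$. On $[-1,1]$ we get $G_\rho(x)=\log(1+\sqrt{1-x^2})$. Thus $e^{\Phi(\tau)}$ decreases from $1+\sqrt2$ at $\tau=1$ to $2$ at $\tau=\infty$. The first number is Gautschi's growth rate for Vandermonde matrices with Chebyshev nodes \cite{Gau}.

For the simple random walk on $\Z^2$, $\rho$ is the law of $\cos u\cos v$ with independent uniform angles $u,v$. Integrating first in $u$ gives $U\le\E\log(2/|\cos v|)=\log4$. For $x\in[-1,1]$, Jensen's inequality gives $\int\log(1-x\lambda)\,d\rho\le0$. Both are equalities at the origin, so $\Phi(\infty)=\log4$.
\end{example}

\begin{example}
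For bandlimited heat flow, $S=[-\frac12,\frac12]$ and $a(\xi)=e^{-t\xi^2}$. Then
\[
\Phi(\infty)=\max_{0\le s\le1/2}\ \int_{-1/2}^{1/2}\log\frac{\sinh\big(t(s^2+\xi^2)/2\big)}{\sinh\big(t|s^2-\xi^2|/2\big)}\,d\xi .
\]
\end{example}

\begin{example}
Let $S\subset\R^2$ be the disc of area one centered at the origin, and let $a(\xi)=e^{2\pi^2it|\xi|^2}$, $0<t<1$, be a step of the Schr\"odinger evolution. Then $\rho=\sigma/t$ on an arc of measure $t$. The cost is exponential in $1/\delta$ for $1<\tau<1/t$, and subexponential for $\tau\ge1/t$.
\end{example}

\subsection{Proof of Proposition \ref{regimes}}

\begin{lemma}\label{prop}
\begin{enumerate}[(a)]
\item If $\nu_j\to\nu$ weakly, $\tau_j\to\tau<\infty$ and $z_j\to z$, then $\limsup W_{\nu_j,\tau_j}(z_j)\le W_{\nu,\tau}(z)$. The supremum defining $W_{\nu,\tau}(z)$ is attained if it is finite.
\item For $1\le\tau<\infty$, we have $\min_\T U-U\le W_{\rho,\tau}\le\tau\log2-U$ on $\overline\D$, and $\Phi(\tau)\ge\Phi(\infty)$.
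\item If $U$ is continuous, then $\Phi$ is finite, nonincreasing and continuous on $(1,\infty]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply Theorem \ref{hartogs} to admissible functions that nearly attain the suprema. Admissibility passes to limits in $L^1_{\rm loc}$.

(b) The function $\min_\T U-U$ is admissible. Let $w=u-U$ be any admissible function. On $|z|=2$ we have $U\le0$, so $u\le\tau\log2$ on this circle and inside it. Also $w\le0$ in $\D$, so the Riesz decomposition gives $w\le-G_\rho$ there.

(c) The class of admissible functions grows with $\tau$. Taking convex combinations shows that $W_{\rho,\tau}(z)$ is concave in $\tau$. So $\Phi$ is nonincreasing, convex and, by (b), finite. It is therefore continuous on $(1,\infty)$.

The function $U-G_\rho$ is the Poisson integral of $U|_\T$. It can be approximated uniformly on $\overline\D$ by the real part of a polynomial $h$. Approximating $e^h$ by a Taylor polynomial, we find a polynomial $q$ with $\big|\log|q|-U+G_\rho\big|\le\eps$ on $\overline\D$, where $G_\rho=0$ on $\T$. Then $\log|q|-U-\eps$ is admissible for $\tau=1+\deg q$, and for this $\tau$ we get $\Phi(\tau)\le\Phi(\infty)+2\eps$.
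\end{proof}

\begin{proof}[Proof of Proposition \ref{regimes}]
(a) The measure $\nu=\rho+\tau\sigma-\rho^\flat$ dominates $\rho$. The function $-U_\nu$ equals $-G_\rho$ in $\D$ and $\tau\log|z|$ elsewhere. It is admissible, so $\Phi(\tau)\le\Phi(\infty)$. The last assertion follows from the bound $\frac{1+|\lambda|}{1-|\lambda|}$ on the Poisson kernel.

(b) Sufficiency follows from (a). If $\Phi(\tau)=0$, some admissible $w$ has $w(0)=0$, and then $w=0$ in $\D$. Its Riesz measure $\nu\ge\rho$ has mass at most $\tau$ and vanishes on $\D$. Hence $A$ is unitary and $w(z)=\int\log|1-z/\lambda|\,d\nu(\lambda)$. Expanding at the origin gives $\int\lambda^{-n}d\nu=0$ for $n\ge1$. Let $\nu_1$ be the image of $\nu$ under $\lambda\mapsto1/\bar\lambda$. The Fourier coefficients of $\nu_1^\flat$ with nonzero index vanish, so $\rho\le\nu|_\T\le\nu_1^\flat=\nu(\CC)\sigma\le\tau\sigma$.

(c) If $w=u-U$ is $(\rho,1)$-admissible, then $u$ is bounded above, hence constant. So $W_{\rho,1}=\min_\T U-U$. By Lemma \ref{prop}(a), $W_{\rho,\tau}$ decreases pointwise to $W_{\rho,1}$ as $\tau\downarrow1$.
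\end{proof}

\section{Lower bounds for arbitrary sensors}\label{sec:lower}

The next theorem holds at every density and requires no assumption on the symbol.

\begin{theorem}\label{lower}
Let $z_0\in\overline\D$ and $0<\eta\le1$, and let $\rho_\eta$ be the restriction of $\rho$ to $\{|\lambda-z_0|\ge\eta\}$. For every $\delta>0$,
\begin{align}
\kappa(\delta,\tau)&\ge\frac{\eta^2}{25(1+\tau/\delta)}\exp\Big(-\frac2\delta\,W_{\rho_\eta,\tau}(z_0)\Big)&&\text{if }\tau<\infty,\label{low1}\\
\kappa(\delta,\infty)&\ge\frac{\eta^2(1-|z_0|)}{50}\exp\Big(\frac2\delta\,G_{\rho_\eta}(z_0)\Big)&&\text{if }|z_0|<1.\label{low2}
\end{align}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Suppose that $z_0$ is not an atom of $\rho$. In \eqref{low1} let $\delta\to0$ and then $\eta\to0$. By Lemma \ref{prop}(a), $\liminf\delta\log\kappa(\delta,\tau)\ge-2W_{\rho,\tau}(z_0)$. Such points $z_0$ are dense in $\overline\D$ and $-W_{\rho,\tau}$ is lower semicontinuous, so the supremum over them is $2\Phi(\tau)$. For $\tau=\infty$ use \eqref{low2}, monotone convergence and the lower semicontinuity of $G_\rho$.
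\end{proof}

To prove Theorem \ref{lower} we turn a finite frame of iterations into a single polynomial.

\begin{lemma}\label{det}
Let $T$ be a normal operator on a finite dimensional space, whose spectrum is at distance at least $\eta$ from $z_0\in\overline\D$. Let $b_1,\dots,b_k$ have norm at most one, and suppose that $\{T^nb_j: 1\le j\le k,\ 0\le n<L_j\}$ has lower frame bound $\alpha$. Put $\Lambda=\sum_jL_j$ and $B=1+2/(\eta\sqrt\alpha)$. Then there is a polynomial $\chi$ of degree at most $\Lambda$, divisible by the characteristic polynomial of $T$, such that
\[
\chi(z_0)=1,\qquad \int_\T|\chi|^{2/k}d\sigma\le B^2,\qquad \max_\T|\chi|^{2/k}\le(1+\Lambda/k)B^2 .
\]
\end{lemma}

\begin{proof}
Expand each vector $(T-z_0)^{-1}b_i$ in the frame, using the canonical coefficients. This gives polynomials $q_{ji}$ of degree less than $L_j$ with
\[
(T-z_0)^{-1}b_i=\sum_jq_{ji}(T)b_j,\qquad \sum_j\|q_{ji}\|^2_{L^2(\sigma)}\le\frac1{\alpha\eta^2}.
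\]
Define the $k\times k$ matrix $P(z)=I-(z-z_0)\big(q_{ji}(z)\big)_{j,i}$, and let $\chi=\det P$. Then $\chi(z_0)=1$. Row $j$ has degree at most $L_j$, so $\deg\chi\le\Lambda$.

We have $\sum_jP_{ji}(T)b_j=0$ for every $i$. Let $\Pi_\lambda$ be the projection onto an eigenspace of dimension $s$. Then $\sum_jP_{ji}(\lambda)\Pi_\lambda b_j=0$, and the vectors $\Pi_\lambda b_j$ span the eigenspace because the iterates are complete. So $P(\lambda)$ has rank at most $k-s$, and $\chi$ vanishes at $\lambda$ to order at least $s$.

Each column of $P$ has norm at most $B$ in $L^2(\sigma;\CC^k)$. Thus the rows $P_j$ satisfy $\sum_j\|P_j\|^2_{L^2(\sigma)}\le kB^2$. By Hadamard's inequality,
\[
|\chi(\zeta)|^{2/k}\le\prod_j|P_j(\zeta)|^{2/k}\le\frac1k\sum_j|P_j(\zeta)|^2,
\]
which gives the integral bound. For $\zeta\in\T$ we also have $|P_j(\zeta)|^2\le(L_j+1)\|P_j\|^2_{L^2(\sigma)}$. Insert this in the product, and bound the geometric means of the numbers $L_j+1$ and $\|P_j\|^2_{L^2(\sigma)}$ by their arithmetic means. This gives the uniform bound.
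\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Take a frame of type $(\delta,\tau)$, scaled to have bounds $\alpha$ and $1$. Then $\G$ is a Bessel system with bound $1$ in $L^2(\R^d)$. Let $K=\{|\lambda|\le r,\ |\lambda-z_0|\ge\eta\}$, where $r=1$ if $\tau<\infty$, and $r<1$ is arbitrary if $\tau=\infty$. We prove the estimates with $\rho|_K$ in place of $\rho_\eta$; in the second case we then let $r\to1$. We may assume $\rho(K)>0$. Put $\HH_K=PW_{a^{-1}(K)}$.

\emph{Step 1: finitely many iterations and eigenvalues.} If $\tau<\infty$, then $L$ is bounded by some $L_0$. If $\tau=\infty$, replace $L$ by $\min(L,L_0)$, where $r^{2L_0}/(1-r^2)\le\alpha/4$. In both cases the lower frame inequality holds on $\HH_K$ with constant $3\alpha/4$.

Partition $K$ into finitely many nonempty Borel sets $K_l$ of diameter at most $\theta$. Pick $\lambda_l\in K_l$ and put $S_l=a^{-1}(K_l)$. Let $A_\theta$ act on $PW_{S_l}$ as multiplication by $\lambda_l$. For $f\in\HH_K$, the sequences $\la A^{*n}f,g\ra$ and $\la A_\theta^{*n}f,g\ra$ differ in $\ell^2$ norm by at most $L_0^{3/2}\theta\|f\|$. Hence, for small $\theta$,
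\begin{equation}\label{step1}
\sum_{g}\sum_{n<L(g)}|\la A_\theta^{*n}f,g\ra|^2\ge\frac\alpha2\|f\|^2,\qquad f\in\HH_K .
\end{equation}

\emph{Step 2: finite dimension.} Let $Q=[0,R]^d$, with $R\to\infty$ and everything else fixed. Let $M_l$ be the compression to $PW_{S_l}$ of multiplication by $\one_Q$. As in \cite{Lan}, $\tr M_l=|S_l|R^d$ and
\[
\tr M_l^2=\int|\widehat{\one}_{S_l}(t)|^2\,|Q\cap(Q-t)|\,dt=|S_l|R^d+o(R^d).
\]
So the eigenvalues $s$ of $M_l$ satisfy $\sum\min(s,1-s)\le2\sum s(1-s)=o(R^d)$. Let $H_l$ be the span of the eigenvectors with $s>1/2$. Let $H=\bigoplus H_l$, and let $\mathcal B$ be an orthonormal basis of $H$ made of these eigenvectors. Then
\begin{equation}\label{landau}
\dim H_l=|S_l|R^d+o(R^d),\qquad \sum_{h\in\mathcal B}\|\one_{Q^c}h\|^2=o(R^d).
\end{equation}
The space $H$ reduces $A_\theta$. Put $T=A_\theta|_H$, and let $\Pi$ be the projection of $L^2(\R^d)$ onto $H$. By \eqref{step1}, the system $\{T^n\Pi g\}_{g\in\G,\,n<L(g)}$ has lower frame bound $\alpha/2$ in $H$.

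\emph{Step 3: finitely many sensors.} Let $F$ be the frame operator of $\{\Pi g: x_g\notin Q\}$ on $H$. Then $0\le F\le I$, and
\begin{align*}
\tr F&\le2\sum_{x_g\notin Q}\|\one_Qg\|^2+2\sum_g\|\Pi\one_{Q^c}g\|^2\\
&\le2\int\phi(t)^2\,\#\{g:x_g\in(Q-t)\setminus Q\}\,dt+2\sum_{h\in\mathcal B}\|\one_{Q^c}h\|^2 .
\end{align*}
The number of points $x_g$ in a unit cube is bounded. So the cardinality above is $O(R^d)$ uniformly in $t$, and $O(R^{d-1})$ for fixed $t$. Dominated convergence and \eqref{landau} give $\tr F=o(R^d)$.

Let $v_i$ be orthonormal eigenvectors of $F$ for the eigenvalues larger than $\alpha/(4L_0)$. There are $o(R^d)$ of them, and for $f\in H$,
\[
\sum_{n<L_0}\la FT^{*n}f,T^{*n}f\ra\le\frac\alpha4\|f\|^2+\sum_i\sum_{n<L_0}|\la f,T^nv_i\ra|^2 .
\]
We replace the sensors outside $Q$ by the $v_i$, each with $L_0$ iterates. The result is a frame of iterations for $H$ with lower bound $\alpha/4$. It has $k\le(\delta+o(1))R^d$ generators of norm at most one, and $\Lambda$ vectors in all, where $\Lambda\le(\tau+o(1))R^d$ if $\tau<\infty$.

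\emph{Step 4: the potential.} Lemma \ref{det} gives a polynomial $\chi$, with $B^2\le25/(\alpha\eta^2)$. Let $\nu$ be $R^{-d}$ times the counting measure of the eigenvalues of $T$. By \eqref{landau}, $\nu\to\rho|_K$ weakly when $R\to\infty$ and then $\theta\to0$.

Suppose $\tau<\infty$. The function $R^{-d}\log(|\chi|/\max_\T|\chi|)$ is $(\nu,R^{-d}\Lambda)$-admissible, so
\[
-W_{\nu,R^{-d}\Lambda}(z_0)\le\frac{k}{2R^d}\log\big((1+\Lambda/k)B^2\big).
\]
The right side increases with $k$ and with $\Lambda$. Taking the two limits with the help of Lemma \ref{prop}(a) gives $-W_{\rho|_K,\tau}(z_0)\le\frac\delta2\log\big((1+\tau/\delta)B^2\big)$. The condition number is $1/\alpha$, so \eqref{low1} follows.

Suppose $\tau=\infty$. Let $\omega_0\le\frac{2}{1-|z_0|}\sigma$ be the harmonic measure at $z_0$. The Poisson--Jensen formula and the concavity of the logarithm give
\[
R^dG_\nu(z_0)\le\int\log|\chi|\,d\omega_0\le\frac k2\log\int|\chi|^{2/k}d\omega_0\le\frac k2\log\frac{2B^2}{1-|z_0|}.
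\]
The integrand defining $G_\nu(z_0)$ is continuous on $K$, so the same limits yield \eqref{low2}.
\end{proof}

\section{Optimal frames of iterations with point sensors}\label{sec:upper}

\begin{theorem}\label{upper}
Assume either that $X=\R^d$ and \eqref{R} holds, or that $X=\Z^d$ and $A$ is as in Theorem \ref{main}(c). Let $1<\tau'<\infty$ and $0<\eps\le1$. For every sufficiently large prime $m$ there is a set $\Omega\subset X$ of upper density at most $(1+C\eps)/m$ such that
\[
\{A^ne_x: x\in\Omega,\ 0\le n<L\},\qquad L=\lfloor(\tau'+\eps)m\rfloor+1,
\]
is a frame for $\HH$ with condition number at most $\exp\big(2m(\Phi(\tau')+6\eps)\big)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}(b) and (c)]
In case (c), condition \eqref{R} is verified in Section \ref{sec:disc}. Fix $1<\tau'<\tau$, and take $\eps$ so small that $(\tau'+2\eps)(1+C\eps)\le\tau$. Let $m$ be the least prime above $(1+C\eps)/\delta$, so that $\delta m\to1+C\eps$ as $\delta\to0$. For small $\delta$ the frame of Theorem \ref{upper} is of type $(\delta,\tau)$. Hence
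\[
\limsup_{\delta\to0}\delta\log\kappa_X(\delta,\tau)\le2(1+C\eps)(\Phi(\tau')+6\eps).
\]
Let $\eps\to0$ and $\tau'\to\tau$, and use Lemma \ref{prop}(c) and part (a).
\end{proof}

\subsection{Lattices of sensors}
Every lattice $\Gamma\subset\R^d$ used below has a fundamental domain $D$ of diameter at most $2\sqrt d$. Write $\mu=1/|D|$ for its density. Each fiber $(\xi+\Gamma)\cap S$ then has at most $C_0\mu$ points, where $C_0\ge1$ depends only on $S$. The dual lattice $\Gamma^*$ has density $1/\mu$, and Parseval's identity gives
\begin{equation}\label{poisson}
\sum_{x\in\Gamma^*}|f(x)|^2=\frac1\mu\int_D\Big|\sum_{\gamma\in\Gamma}\hat f(\xi+\gamma)\Big|^2d\xi\le C_0\|f\|^2,\qquad f\in\HH .
\end{equation}
For $\omega\in E\subset S$ put
\[
\ell_{\omega,E}(z)=\prod_{\gamma\in\Gamma\setminus\{0\},\ \omega+\gamma\in E}\big(z-a(\omega+\gamma)\big).
\]
We say that $\omega$ is \emph{$(L,M)$-resolved in $E$} by $\Gamma$ if some polynomial $h$ of degree less than $L$ is divisible by $\ell_{\omega,E}$ and satisfies $h(a(\omega))=1$ and $\max_\T|h|\le M$.

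\begin{lemma}\label{fiber}
If every point of a Borel set $E'\subset E$ is $(L,M)$-resolved in $E$, then
\[
\int_{E'}|\hat f|^2\le C_0\mu^2M^2\sum_{x\in\Gamma^*}\sum_{n<L}|\la f,A^ne_x\ra|^2,\qquad f\in PW_E .
\]
\end{lemma}

\begin{proof}
Let $y_n(\xi)=\sum_{\omega\in(\xi+\Gamma)\cap E}\overline{a(\omega)}^{\,n}\hat f(\omega)$. By \eqref{poisson}, the double sum equals $\mu^{-1}\int_D\sum_{n<L}|y_n|^2$. If $h=\sum h_nz^n$ resolves $\omega\in\xi+\Gamma$, then $\hat f(\omega)=\sum\bar h_ny_n(\xi)$. So $|\hat f(\omega)|^2\le M^2\sum_{n<L}|y_n(\xi)|^2$. Sum over $(\xi+\Gamma)\cap E'$ and integrate over $D$.
\end{proof}

We call $\omega\in S$ \emph{typical} for $\Gamma$ if the polynomial $\ell=\ell_{\omega,S}$ satisfies
\begin{equation}\label{typ}
\deg\ell\le(1+\eps)\mu,\qquad \frac{\log|\ell|}\mu\le-U+\eps\ \text{ on }\T,\qquad \frac{\log|\ell(a(\omega))|}\mu\ge-U(a(\omega))-\eps .
\end{equation}

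\begin{lemma}\label{resolve}
Let $U$ be continuous. If $\mu$ is large enough in terms of $\rho$, $\tau'$ and $\eps$, and $L>(\tau'+\eps)\mu$, then every typical $\omega$ is $(L,e^{\mu(\Phi(\tau')+4\eps)})$-resolved in $S$.
\end{lemma}

\begin{proof}
Put $s=\tau'-1$ and $\Phi'=\Phi(\tau')$. For $z\in\overline\D$ take a $(\rho,\tau')$-admissible $w$ with $w(z)\ge-\Phi'$. Apply Theorem \ref{siciak} to $u=(w+U)/s$ and $V=U/s$. It gives $n\ge1$ and a polynomial $q_0$ of degree at most $n$ with
\[
\frac sn\log|q_0|\le U\ \text{ on }\T,\qquad \frac sn\log|q_0(z)|>U(z)-\Phi'-\frac\eps2 .
\]
The second inequality persists near $z$, so finitely many pairs $(n,q_0)$ serve all of $\overline\D$. Put $q=q_0^{\lfloor s\mu/n\rfloor}$. Since $U$ is bounded on $\overline\D$, for large $\mu$ and every $z\in\overline\D$ we obtain a polynomial with
\[
\deg q\le s\mu,\qquad \log|q|\le\mu(U+\eps)\ \text{ on }\T,\qquad \log|q(z)|\ge\mu(U(z)-\Phi'-\eps).
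\]
Take $z=a(\omega)$ and $h=\ell q/(\ell q)(z)$, and use \eqref{typ}.
\end{proof}

A very small set of frequencies can be recovered without iterations.

\begin{lemma}\label{small}
For every Borel set $E\subset S$ of positive measure there is a set $\Omega_E\subset X$ of upper density at most $C|E|$ such that
\[
\sum_{x\in\Omega_E}|f(x)|^2\ge c|E|\,\|f\|^2\quad(f\in PW_E),\qquad \sum_{x\in\Omega_E}|f(x)|^2\le C\|f\|^2\quad(f\in\HH).
\]
\end{lemma}

\begin{proof}
The projections of $|E|^{-1/2}e_x$ onto $PW_E$ are unit vectors. They form a continuous Parseval frame with respect to $|E|$ times the Lebesgue or counting measure on $X$. Apply Theorem \ref{fs}. Each point is selected at most $C$ times, so after deleting repetitions we have a set $\Omega_E$ with sampling bounds $c|E|$ and $C|E|$ on $PW_E$.

Let $\hat h=\one_E$. Then $\sum_{x\in\Omega_E}|h(x-y)|^2\le C|E|^2$ for every $y\in\R^d$. Integrating in $y$ over large cubes and using $\|h\|^2=|E|$ bounds the upper density by $C|E|$. Also $|h|\ge|E|/2$ on a ball about the origin whose radius depends only on $S$. So $\Omega_E$ has at most $C$ points in any unit cube, and the last assertion is the Plancherel--P\'olya inequality.
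\end{proof}

\begin{lemma}\label{glue}
Let $m\ge1$, and let $S=E_{-1}\supset E_0\supset\dots\supset E_J$ be Borel sets with $|E_J|\le m^{-2}$. For $0\le j\le J$, let $\Gamma_j$ be a lattice of density $\mu_j\ge1$ with $\Gamma_j^*\subset X$. Suppose that every point of $E_{j-1}\setminus E_j$ is $(L,M_j)$-resolved in $E_{j-1}$ by $\Gamma_j$, where $M_j\ge1$. Then there is a set $\Omega\subset X$ of upper density at most $\sum_j1/\mu_j+Cm^{-2}$ such that $\{A^ne_x\}_{x\in\Omega,\,n<L}$ is a frame with condition number at most
\[
CL(J+2)\,m^2\prod_{j=0}^J4C_0^2L\mu_j^2M_j^2 .
\]
\end{lemma}

\begin{proof}
Choose $E_J\subset E\subset S$ with $|E|=m^{-2}$, and let $\Omega=\Omega_E\cup\bigcup_j\Gamma_j^*$. By \eqref{poisson} and Lemma \ref{small}, $CL(J+2)$ is an upper frame bound.

For $f\in\HH$ let $Y$ be the $\ell^2$ norm of all its frame coefficients, and let $N_j=\|\hat f\|_{L^2(S\setminus E_j)}$, so that $N_{-1}=0$. The projection of $f$ onto $PW_{E_{j-1}}$ is at distance $N_{j-1}$ from $f$. By \eqref{poisson}, its coefficients at the sensors in $\Gamma_j^*$ have norm at most $Y+\sqrt{C_0L}\,N_{j-1}$. Lemma \ref{fiber} gives
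\[
N_j\le N_{j-1}+\sqrt{C_0}\,\mu_jM_j\big(Y+\sqrt{C_0L}\,N_{j-1}\big),
\]
and so $N_j+Y\le2C_0\sqrt L\,\mu_jM_j(N_{j-1}+Y)$. In the same way, Lemma \ref{small} applied to the projection of $f$ onto $PW_{E_J}$ gives $\|f\|\le Cm(N_J+Y)$. Combining these inequalities yields the lower frame bound.
\end{proof}

\subsection{Proof of Theorem \ref{upper} on $\R^d$}
The \emph{random lattice with parameters $(m,\eps)$}, for real $m\ge1$, is $\Gamma=t\,m^{-1/d}O\Z^d$. Here $t$ is uniform on $[1,1+\eps]$, and $O$ is an independent Haar distributed orthogonal matrix. Its density $\mu$ lies between $(1+\eps)^{-d}m$ and $m$. The next lemma is an elementary substitute for Siegel's mean value theorem \cite{Sie}.

\begin{lemma}\label{random}
For every integrable Borel function $\psi$ on $\R^d$,
\[
\E\sum_{\gamma\in\Gamma\setminus\{0\}}|\psi(\gamma)|\le\frac{Cm}\eps\int|\psi|,\qquad
\lim_{m\to\infty}\E\Big|\frac1\mu\sum_{\gamma\in\Gamma\setminus\{0\}}\psi(\gamma)-\int\psi\Big|=0 .
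\]
\end{lemma}

\begin{proof}
For $n\in\Z^d\setminus\{0\}$, the vector $tOn$ has a probability density supported in $|n|\le|y|\le2|n|$ and bounded by $C\eps^{-1}|y|^{-d}$. At most $(3|y|)^d$ nonzero vectors $n$ satisfy $|n|\le|y|$. So these densities sum to at most $C/\eps$, and scaling gives the first assertion. For continuous $\psi$ of compact support, the second assertion is the convergence of Riemann sums. The general case follows by approximation in $L^1$, using the first assertion.
\end{proof}

\begin{lemma}\label{most}
Let $U$ be continuous. The expected measure of the set of $\omega\in S$ that are not typical for the random lattice tends to zero as $m\to\infty$.
\end{lemma}

\begin{proof}
By dominated convergence, it suffices to show that each fixed $\omega$ is typical with probability tending to one. For $F\in L^1(\rho)$, Lemma \ref{random} shows that
\[
\frac1\mu\sum_{\gamma\ne0,\ \omega+\gamma\in S}F(a(\omega+\gamma))\longrightarrow\int F\,d\rho\quad\text{in probability}.
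\]
The choices $F=1$ and $F(\lambda)=\log|a(\omega)-\lambda|$ give the first and third conditions in \eqref{typ}.

By Dini's theorem there is $r>0$ such that $\int\log(|\zeta-\lambda|+2r)\,d\rho(\lambda)\le-U(\zeta)+\eps/2$ on $\T$. Take a finite $r$-net $\{\zeta_i\}$ in $\T$, and use $F_i(\lambda)=\log(|\zeta_i-\lambda|+r)$. If $|\zeta-\zeta_i|\le r$, then $\log|\zeta-\lambda|\le F_i(\lambda)\le\log(|\zeta-\lambda|+2r)$. This gives the second condition.
\end{proof}

The exceptional set in Lemma \ref{most} may have measure much larger than $1/m$, so applying Lemma \ref{small} to it would use too many sensors. We shrink it first. Put $b=(1-1/p)/3$, with $p$ as in \eqref{R}.

\begin{lemma}\label{halve}
Assume \eqref{R}. There is $\eta_*\in(0,1)$ with the following property. If $m\ge1$, $L>m$, $0<\eta\le\eta_*$, and $E\subset S$ is a Borel set with $|E|\le\eta$, then there is a lattice with
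\[
2^{-d}m\eta^{-b}\le\mu\le m\eta^{-b}
\]
by which all points of $E$, outside a Borel set of measure at most $\eta/2$, are $(L,e^{m\eta^b})$-resolved in $E$.
\end{lemma}

\begin{proof}
Take the random lattice with parameters $(m\eta^{-b},1)$, and for $\omega\in E$ put
\[
Z(\omega)=\sum_{\gamma\ne0,\ \omega+\gamma\in E}\log\frac6{|a(\omega)-a(\omega+\gamma)|}.
\]
H\"older's inequality and \eqref{R} give $\int_E\log\frac6{|z-a(\xi)|}\,d\xi\le C\eta^{3b}$ for $z\in\overline\D$. By Lemma \ref{random}, $\E Z(\omega)\le Cm\eta^{2b}$. So $Z(\omega)>m\eta^b$ has probability at most $C\eta^b\le1/2$, if $\eta_*$ is small. By Fubini's theorem, for some lattice we have $Z\le m\eta^b$ outside a subset of $E$ of measure at most $\eta/2$.

At such a point take $h=\ell_{\omega,E}/\ell_{\omega,E}(a(\omega))$. Each term of $Z(\omega)$ exceeds one, so $\deg h\le Z(\omega)<L$. Also $\max_\T|h|\le e^{Z(\omega)}$.
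\end{proof}

\begin{proof}[Proof of Theorem \ref{upper} for $X=\R^d$]
Put $\eta_j=2^{-j}\eta_0$, where $\eta_0\le\eta_*$ is so small that $\sum_{j\ge0}\eta_j^b\le\eps$. This choice does not depend on $m$. For large $m$, Lemma \ref{most} gives a lattice $\Gamma_0$ with $(1+\eps)^{-d}m\le\mu_0\le m$ whose set $E_0$ of non-typical points has measure at most $\eta_0$. By Lemma \ref{resolve}, the points of $S\setminus E_0$ are $(L,M_0)$-resolved in $S$, with $M_0=e^{m(\Phi(\tau')+4\eps)}$.

For $1\le j\le J=\lceil2\log_2m\rceil$, apply Lemma \ref{halve} to $E_{j-1}$ and $\eta_{j-1}$. We obtain a lattice $\Gamma_j$ and an exceptional set $E_j\subset E_{j-1}$ with $|E_j|\le\eta_j$, and we put $M_j=\exp(m\eta_{j-1}^b)$.

Lemma \ref{glue} now gives a set $\Omega$ of upper density at most
\[
\frac{(1+\eps)^d}m+\frac{2^d\eps}m+\frac C{m^2}\le\frac{1+C\eps}m .
\]
The numbers $L$ and $\mu_j$ are $O(m^2)$, and $J=O(\log m)$. So the logarithm of the condition number is at most
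\[
2\sum_{j=0}^J\log M_j+O(\log^2m)\le2m(\Phi(\tau')+5\eps)+O(\log^2m).\qedhere
\]
\end{proof}

\section{Convolution operators on $\ell^2(\Z^d)$}\label{sec:disc}

In this section $A$ is as in Theorem \ref{main}(c). Its symbol is non-constant and $\Z^d$-periodic, and it extends to a bounded holomorphic function on a tube $\{|\operatorname{Im}\xi|<y_0\}$. The sensors must lie in $\Z^d$, so random lattices are not available. We use an explicit lattice and the following standard estimate of Cartan type.

\begin{lemma}\label{cartan}
Let $F$ be $\Z^d$-periodic and holomorphic on the tube, with $|F|\le1$ and $\max_{\R^d}|F|\ge e^{-Y}$, where $Y\ge1$. Then $\int_{[0,1)^d}|F|^{-c/Y}\le C$, where $c$ and $C$ depend only on $d$ and $y_0$.
\end{lemma}

\begin{proof}
Let $\xi_0\in\R^d$ be a maximum point. Using polar coordinates, it suffices to bound $\int_0^{\sqrt d}|F(\xi_0+su)|^{-c/Y}ds$ for every real unit vector $u$. The substitution $z=\tanh(\pi s/(4y_0))$ turns $F(\xi_0+su)$ into a holomorphic function $f$ on $\D$ with $|f|\le1$ and $|f(0)|\ge e^{-Y}$. It maps $[0,\sqrt d]$ onto an interval $[0,r]$ with $r<1$.

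By Jensen's formula, $f$ has $n\le CY$ zeros $z_i$ in $|z|\le(1+r)/2$. Divide $f$ by the Blaschke product with these zeros and apply Harnack's inequality. This gives
\[
|f(z)|^{-1}\le e^{CY}\prod_{i=1}^n\frac2{|z-z_i|},\qquad z\in[0,r].
\]
If $n=0$ we are done. Otherwise, with $c$ so small that $cn/Y\le1/2$, the inequality of the means gives $|f(z)|^{-c/Y}\le\frac Cn\sum_i|z-z_i|^{-1/2}$. The integral of the right side over $[0,r]$ is bounded.
\end{proof}

Apply the lemma to a fixed multiple of $a-z$, for $|z|\le2$. Since $a$ is non-constant, $Y$ can be chosen independently of $z$. Hence
\begin{equation}\label{holder}
\sup_{z\in\CC}\int|z-\lambda|^{-c}\,d\rho(\lambda)<\infty ,
\end{equation}
and in particular \eqref{R} holds.

\begin{proof}[Proof of Theorem \ref{upper} for $X=\Z^d$]
Let $N=\lfloor m^{1/d}\rfloor$, $v=(1,N,\dots,N^{d-1})$ and $\Gamma=\Z^d+\Z v/m$. Then $\mu=m$ and $\Gamma^*\subset\Z^d$. By Lemma \ref{resolve} and Lemma \ref{glue} with $J=0$, it suffices to show that the non-typical points have measure at most $m^{-2}$.

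If $n\in\Z^d$ and $0<|n|_\infty<N/2$, then $0<|n\cdot v|<m$. So $e^{2\pi in\cdot\xi}$ has mean zero on every fiber. By Jackson's approximation theorem, every periodic Lipschitz function $\psi$ therefore satisfies
\[
\Big|\frac1m\sum_{\gamma\in\Gamma/\Z^d}\psi(\omega+\gamma)-\int_S\psi\Big|\le\frac{C\operatorname{Lip}(\psi)}N .
\]
Put $r=N^{-1/2}$. Apply this to $\log\max(|z-a|,r)$ and to $(2-|z-a|/r)^+$, whose Lipschitz constants are at most $C/r$. Together with \eqref{holder}, we obtain, uniformly in $\omega\in S$ and $z\in\overline\D$,
\begin{gather*}
\frac1m\sum_{0\ne\gamma\in\Gamma/\Z^d}\log\max\big(|z-a(\omega+\gamma)|,r\big)=-U(z)+o(1),\\
\#\{\gamma\in\Gamma/\Z^d:|z-a(\omega+\gamma)|<r\}\le Cm^{1-c}.
\end{gather*}
For large $m$, the first two conditions in \eqref{typ} thus hold for every $\omega$. Since $m^{1-c}\log^3m=o(m)$, the third holds whenever
\begin{equation}\label{sep}
|a(\omega+\gamma)-a(\omega)|\ge e^{-\log^3m}\qquad\text{for all }0\ne\gamma\in\Gamma/\Z^d .
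\end{equation}

Fix $n_0\ne0$ at which $a$ has a nonzero Fourier coefficient. For large $m$ we have $0<|n_0\cdot v|<m$. As $m$ is prime, $|e^{2\pi in_0\cdot\gamma}-1|\ge4/m$ for every nonzero class $\gamma$. So $a(\cdot+\gamma)-a$ has a Fourier coefficient of modulus at least $c/m$. Lemma \ref{cartan}, with $Y=C\log m$, shows that for each $\gamma$ the inequality in \eqref{sep} fails on a set of measure at most $Ce^{-c\log^2m}$. The union of these $m-1$ sets has measure less than $m^{-2}$ when $m$ is large.
\end{proof}

\section{Concluding remarks}
Under the hypotheses of Theorem \ref{main}(b) or (c), the exponential cost of replacing sensors by time samples depends on $A$ only through the distribution $\rho$ of its symbol. The dimension, the shape of $S$ and the symmetries of the symbol decide whether a particular pattern of sensors is stable, but they affect the optimal exponent only through $\rho$.

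Several cases are not covered. We have not proved the upper bound when \eqref{R} holds only for $p=1$, or for sensors on $\Z^d$ when the symbol is not analytic. At the critical density $\tau=1$ the bound of Theorem \ref{lower} remains valid, but our construction needs a small surplus of samples. Finally, the size of the term $o(1)$ in \eqref{law} is open. It determines the true growth of the condition number in the subexponential regime of Proposition \ref{regimes}(b).

\end{document}
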